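\documentclass[prd,aps,12pt,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Self-consistent model of a multiverse that supplies\\
  the dark energy of its subuniverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In a model due to Rebhan, our dark energy is a scalar field which
  expands a closed multiverse with $w=-1+\epsilon$. Inside our universe
  that field is prescribed, and it violates its own field equation. Here
  the model is rebuilt as a solution of the coupled Einstein, scalar and
  matter equations, only the birth of each subuniverse being postulated.
  For $0<\epsilon<2/5$, infinitely many subuniverses can be
  accommodated. Each has a core which stays exactly homogeneous forever,
  and outside an arbitrarily small fraction of comoving space the
  multiverse remains exactly unperturbed. The mass of a newborn
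  subuniverse is taken from the kinetic energy of the field, and an
  asymptotically sharp inequality gives the smallest spherical region
  which can supply it. For any matter obeying the dominant energy
  condition, the field in a subuniverse repeats the history of the
  multiverse field at a reduced rate. In a flat dust universe its
  equation of state obeys the exact law
  $1+w=\epsilon\,(1-\frac32\Omega_mHt)^2/(1-\Omega_m)$, which extends to
  arbitrary potentials. Strict, geometrically convergent bounds follow,
  where truncated expansions have been used so far. The present value of
  $1+w$ lies between $0.440\,\epsilon$ and $0.483\,\epsilon$.
\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of our universe~\cite{SN} is usually ascribed
to dark energy (DE), and recent data suggest that its density changes
with time~\cite{DESI}. That DE could be a slowly varying scalar field
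extending far beyond our universe is an old idea, see e.g.\
Ref.~\cite{GV}. Rebhan~\cite{Rebhan} gave it a concrete form (for a later
variant see Ref.~\cite{Rebhan2}). A closed multiverse tunnels from
nothing and is expanded by a field $\Phi$ with constant ratio
$w=-1+\epsilon$ of pressure and density. Subuniverses arise in it from
local fluctuations of other fields, and $\Phi$ is their DE.

Two steps of that model are not derived from the field equations. First,
$\Phi$ is given the same time dependence in a subuniverse as in the
multiverse, although the Hubble friction in the two is different. Second,
the surroundings of a subuniverse are taken to be unperturbed, although
its mass is not compensated. Both steps concern the central claim, and
both are replaced by derivations in this paper.

Compensation of a mass by a surrounding deficit goes back to Einstein and
Straus~\cite{ES}. Smooth compensated initial data for a halo in a
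universe of matter and cosmological constant were recently computed by
Lee~\cite{Lee}. The multiverse, however, contains no matter that could be
removed. Inflating regions in a vacuum background have been treated with
a Schwarzschild exterior~\cite{BGG}, or with a heuristic shell of
negative energy~\cite{Linde}.

Inside a subuniverse, the field will turn out to be thawing quintessence
with a practically exponential potential of slope
$\lambda=\sqrt{3\epsilon}$. Scherrer and Sen~\cite{SS} found $w$ to order
$\lambda^2$. Their formula underlies an approximate lower bound on $1+w$
for general potentials~\cite{AOSV}, and the slope of nearly flat
potentials has been reconstructed in Ref.~\cite{CDS}. The most advanced
analytical results known to us are those of Maki and Kohri, who obtained a series in
the DE fraction~\cite{MK1} and the term of order $\lambda^4$~\cite{MK2},
and tested their accuracy numerically.

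The following is established here (with the relevant sections in
brackets):
\begin{enumerate}
\item A subuniverse can be inserted into the multiverse by smooth data
  which satisfy the Einstein constraints and are unchanged outside a ball
  (Section~\ref{sec:birth}).
\item The radius of this ball obeys a lower bound which the construction
  attains asymptotically. For a cosmological constant, no spherical
  insertion on scales well below the horizon exists
  (Section~\ref{sec:birth} and Appendix~\ref{app:size}).
\item Whatever its matter does, a subuniverse expands forever, is less
  curved than the multiverse, and has $-1<w<-1+\epsilon$. The relations
  assumed in Ref.~\cite{Rebhan} are recovered for $t\to\infty$
  (Section~\ref{sec:relation}).
\item Infinitely many subuniverses can coexist, with exactly homogeneous
  cores and an exactly unperturbed exterior (Section~\ref{sec:reaction}).
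\item In a flat dust universe, $w$ is tied to the matter fraction, the
  age and the mean slope of the potential by an exact identity. It yields
  closed two-sided bounds, and a sequence of bounds converging uniformly
  over the whole history (Section~\ref{sec:eos} and
  Appendix~\ref{app:bounds}).
\end{enumerate}
As in Ref.~\cite{Rebhan}, the fluctuation which starts a subuniverse is
postulated. We determine what it can produce, not how probable it is.

\section{The multiverse without subuniverses}
\label{sec:pure}

We use units with $8\pi G=c=1$ and a canonically normalized field. For a
closed homogeneous and isotropic space with curvature radius $a$, field
$\phi$, and matter of density $\varrho_m$ and pressure $p_m$, the field
equations are
\begin{gather}
  H^2+\frac1{a^2}=\frac{\varrho_\phi+\varrho_m}{3}\,,\qquad
  \dot H=\frac1{a^2}-\frac{\dot\phi^2+\varrho_m+p_m}{2}\,,
  \label{eq:fr}\\
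  \ddot\phi+3H\dot\phi=\ell(\phi)\,V(\phi)\,,\qquad \ell=-V'/V\,,
  \label{eq:kg}
\end{gather}
where $H=\dot a/a$ and $\varrho_\phi=\dot\phi^2/2+V$. We put
\begin{equation}
  u=1+w=\dot\phi^2/\varrho_\phi\,,\qquad \Omega=\varrho_\phi/(3H^2)\,,
\end{equation}
so that $V=(1-u/2)\varrho_\phi$ and $d\ln\varrho_\phi/d\ln a=-3u$.
Logarithmic differentiation of $u/(2-u)=\dot\phi^2/(2V)$ gives, for
$\dot\phi>0$ and $H>0$,
\begin{equation}
  \label{eq:u}
  \frac{d\sqrt u}{d\ln a}
  =\frac32\,(2-u)\left(\ell\,\sqrt{\Omega/3}-\sqrt u\right).
\end{equation}

In the multiverse we write $T,A,\Phi,H_M$ in place of $t,a,\phi,H$. We
adopt the solution of Ref.~\cite{Rebhan} without primordial matter, which
starts at rest from the Planck length $A_i$:
\begin{equation}
  \label{eq:multi}
  \varrho_\Phi=\bar\varrho(A):=\varrho_i\,(A/A_i)^{-3\epsilon},\qquad
  \dot A^2=(A/A_i)^\gamma-1\,,\qquad \dot\Phi^2=\epsilon\varrho_\Phi\,.
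\end{equation}
Here $\varrho_i=3/A_i^2$ and $\gamma=2-3\epsilon$. Throughout we assume
$0<\epsilon<2/5$, i.e.\ $0.8<\gamma<2$, which contains the range
$\gamma\gtrsim1.95$ favored in Ref.~\cite{Rebhan}.

With $(A/A_i)^{\gamma/2}=\cosh\psi$ we get $\dot A=\sinh\psi$,
$\dot\psi=\gamma\cosh\psi/(2A)$ and $\dot\Phi=\lambda\cosh\psi/A$. Hence
$\psi=\gamma\Phi/(2\lambda)$, and
\begin{equation}
  \label{eq:V}
  V(\Phi)=\Big(1-\frac\epsilon2\Big)\,\varrho_i\,
  (\cosh\psi)^{-6\epsilon/\gamma}\,,\qquad \ell=\lambda\tanh\psi\,.
\end{equation}
This defines $V$ for all real $\Phi$, with $|\ell|<\lambda$.

Let $T_s$ be the birth time of a subuniverse, and let the index $s$ denote
the multiverse values at this time, $\varrho_s=\varrho_\Phi(T_s)$ etc. The
quantity
\begin{equation}
  \label{eq:kappa}
  \kappa=\frac{3}{\varrho_sA_s^2}=\Big(\frac{A_i}{A_s}\Big)^\gamma
  =\Big(\frac{\varrho_s}{\varrho_i}\Big)^{\gamma/(3\epsilon)}
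\end{equation}
is assumed to be at most $1/2$. For $\varrho_s<10^{-120}\varrho_i$, the
case relevant to our universe, $\kappa<10^{-80}$. For $\Phi\ge\Phi_s$ we
have $1-\kappa\le\ell^2/\lambda^2<1$. Light emitted at $T_s$ covers in
infinite time the comoving distance
\begin{equation}
  \label{eq:eta}
  \eta=\int_{T_s}^\infty\frac{dT}{A}
  =\frac2\gamma\int_{\psi_s}^\infty\frac{d\psi}{\cosh\psi}
  =\frac2\gamma\arcsin\sqrt\kappa\,.
\end{equation}

Suppose now, as in Ref.~\cite{Rebhan}, that $\phi(t)=\Phi(T_s+t)$ in a
subuniverse. Subtracting the two versions of Eq.~(\ref{eq:kg}) gives
$(H-H_M)\dot\Phi=0$, hence $a\propto A$. The Friedmann equations then
require $\varrho_m\propto a^{-2}$, whatever the curvature of the
subuniverse. This excludes both radiation and dust, so the field inside
must be calculated.

\section{Inclusion of subuniverses}

By matter we mean everything except $\Phi$, including inflatons. We assume
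that it is minimally coupled, interacts with $\Phi$ only through gravity,
obeys the dominant energy condition, and possesses an empty state. Its
Cauchy problem, coupled to gravity, is to be well posed and causal, and
its homogeneous solutions are to exist as long as the densities stay
bounded. Scalar fields $\sigma$ with a smooth potential $W\ge0$,
$W(0)=0$, are an example~\cite{CB}.

\subsection{Birth of a subuniverse}
\label{sec:birth}

The onset of inflation in a small region requires a violation of the null
energy condition~\cite{FG,VT}. We therefore represent the fluctuation by a
replacement of the Cauchy data in a ball at time $T_s$. The new data must
satisfy the constraints and, the event being local, agree with the old
ones outside the ball.

We leave the field value $\Phi_s$ and the round spatial metric unchanged.
Let $\chi<\pi/2$ be the comoving distance from the center and
$R=A_s\sin\chi$ the area radius. We prescribe any smooth, spherically
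symmetric matter data without momentum density which are homogeneous and
isotropic with $\varrho_m>0$ for $R\le R_1$, and empty for $R\ge R_w$.
Their gravitational radius is
\begin{equation}
  R_g=\int_0^{R_w}\varrho_m\,R^2\,dR\,.
\end{equation}
The field velocity is changed to $b(R)\,\dot\Phi_s$, where $b$ is smooth,
$0\le b\le1$, and $b=1$ outside an interval $R_1<R<R_2$ with
$R_w\le R_2<A_s$. The total momentum density vanishes, and the total
energy density is
\begin{equation}
  \varrho=\varrho_m+\varrho_s-\tfrac12\epsilon\varrho_s\,(1-b^2)\ge V_s\,.
\end{equation}

Let the extrinsic curvature have the radial eigenvalue $k_r$ and the
double tangential eigenvalue $k$. The momentum and Hamiltonian constraints
read
\begin{equation}
  k_r=k+R\,\frac{dk}{dR}\,,\qquad
  \varrho-\frac3{A_s^2}=2k_rk+k^2=\frac1{R^2}\frac{d(R^3k^2)}{dR}\,.
\end{equation}
They are solved by
\begin{equation}
  \label{eq:k}
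  k=\sqrt{\frac{\mu(R)}{R^3}-\frac1{A_s^2}}\,,\qquad
  \mu(R)=\int_0^R\varrho\,r^2\,dr\,.
\end{equation}
The radicand is at least
$V_s/3-1/A_s^2=\varrho_s(1-\epsilon/2-\kappa)/3>0$, and it is constant for
$R\le R_1$. Thus the data are smooth, and homogeneous and isotropic in
this core. For $R\ge R_2$ they coincide with those of the multiverse
exactly when $\mu(R_2)=\varrho_sR_2^3/3$, i.e.\ when
\begin{equation}
  \label{eq:comp}
  R_g=\frac{\epsilon\varrho_s}{2}\int_{R_1}^{R_2}(1-b^2)\,R^2\,dR\,.
\end{equation}
By choice of $b$ the integral takes every value strictly between $0$ and
$(R_2^3-R_1^3)/3$. The insertion is therefore possible whenever
\begin{equation}
  \label{eq:suff}
  R_2^3>R_1^3+\frac{6R_g}{\epsilon\varrho_s}\,.
\end{equation}
No negative energy and no surface layer are needed, since the mass of the
subuniverse comes from the kinetic energy of $\Phi$.

One might hope to manage with a smaller ball by deforming the metric, or
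by pushing $\Phi$ down its potential. Appendix~\ref{app:size} shows that
almost nothing can be gained. Consider any spherically symmetric data
which join the multiverse at a radius $R_2$ with $\varrho_sR_2^2<1$ and
contain a core of density $\varrho$ and radius at least
$\sqrt{3/\varrho}$. They contain a marginally trapped or antitrapped
sphere, and the radius $R_h$ of the outermost one satisfies
\begin{equation}
  \label{eq:nec}
  0<R_h\le\frac{\epsilon\varrho_sR_2^3}{6\,(1-\varrho_sR_2^2)}\,.
\end{equation}
For $\epsilon=0$ this is contradictory. A birth of this kind thus requires
DE with $w\ne-1$.

In our construction the marginal spheres are the solutions of $\mu(R)=R$.
If $R_w\le R_g$, as is the case for a sufficiently large inflating core
with a wall of comparable thickness, then $\mu(R_g)>R_g$ and so $R_h>R_g$.
By Eq.~(\ref{eq:suff}), $R_g$ can be arbitrarily close to
$\epsilon\varrho_s(R_2^3-R_1^3)/6$. The bound~(\ref{eq:nec}) is therefore
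attained up to the factors $1-\varrho_sR_2^2$ and $1-R_1^3/R_2^3$.

For example, take a core of ten Hubble radii of $10^{-29}\,$m each, so
that $R_g\sim10^{-26}\,$m. With $\epsilon=0.01$ and the present DE density
we get $R_2\sim4\cdot10^9\,$m and $\varrho_sR_2^2\sim10^{-33}$. Both
factors are then equal to one for all practical purposes.

\subsection{Relation between the dark energy inside and outside}
\label{sec:relation}

The core evolves according to Eqs.~(\ref{eq:fr})--(\ref{eq:kg}), starting
at $t=0$ from $a=A_s$, $\phi=\Phi_s$, $u=\epsilon$, $H>0$ and
$\varrho_m>0$. We define $\theta(t)$ by
\begin{equation}
  \phi(t)=\Phi(\theta(t))\,.
\end{equation}
It is the age at which the multiverse has the field value found in the
subuniverse at time $t$.

Consider an interval, beginning at $t=0$, on which $H>0$, $\dot\phi>0$ and
$u\le\epsilon$. There $\varrho_m$ remains positive, because the energy
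condition gives $\dot\varrho_m\ge-6H\varrho_m$. From
$d\ln\varrho_\phi/d\ln a\ge-3\epsilon$ we obtain
\begin{equation}
  \label{eq:cmp}
  \varrho_\phi\ge\bar\varrho(a)\,,\qquad
  \dot a^2>(a/A_i)^\gamma-1\ge\frac{1-\kappa}{\kappa}\,.
\end{equation}
Thus $H$ cannot reach zero. Neither can $\dot\phi$, since
$\ddot\phi=\ell V>0$ wherever $\dot\phi=0$.

Now let $u=\epsilon$ at some instant of the interval. Then
$\varrho_\phi=V/(1-\epsilon/2)=\bar\varrho(A(\theta))$, and
Eq.~(\ref{eq:cmp}) yields $a\ge A(\theta)$. With $\varrho_m>0$,
Eq.~(\ref{eq:fr}) gives $H>H_M(\theta)$. So $\ell$, $\varrho_\phi$ and $u$
have the same values as in the multiverse at age $\theta$, while $\Omega$
is smaller. The right-hand side of Eq.~(\ref{eq:u}) vanishes for the
multiverse, and is therefore negative here. Hence $u$ drops below
$\epsilon$ immediately after birth and cannot return to it. Both densities
decrease, so the solution exists for all $t$.

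Comparing Eq.~(\ref{eq:cmp}) with Eq.~(\ref{eq:multi}), and using
$\dot\phi^2=2Vu/(2-u)$, we find for all $t>0$
\begin{gather}
  -1<w<-1+\epsilon\,,\qquad a(t)>A(T_s+t)\,,\qquad
  \frac1{a^2H^2}<\frac{\kappa}{1-\kappa}\,,\label{eq:res1}\\
  \dot\theta=\sqrt{\frac{u\,(2-\epsilon)}{\epsilon\,(2-u)}}<1\,,\qquad
  \varrho_\phi(t)=\frac{2-\epsilon}{2-u}\,\varrho_\Phi(\theta)\,.
  \label{eq:res2}
\end{gather}
In particular,
\begin{equation}
  \label{eq:res3}
  (1-\epsilon/2)\,\varrho_\Phi(T_s+t)<\varrho_\phi(t)<\varrho_s\,.
\end{equation}
The DE of a subuniverse is thus that of the multiverse, read off a slow
clock. Nothing has been assumed about the course of inflation, reheating
or later phase transitions.

Suppose finally that $\varrho_m=O(a^{-2})$ at late times, as for dust and
radiation. Then Eq.~(\ref{eq:cmp}) gives $\Omega\to1$. The slope $\ell$
increases to a limit $\ell_\infty>0$. Eq.~(\ref{eq:u}) is a relaxation
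equation whose rate is bounded away from zero, so
$u\to\ell_\infty^2/3$. It follows that
$d\phi/d\ln a=\sqrt{3\Omega u}\to\ell_\infty$, hence $\phi\to\infty$ and
$\ell_\infty=\lambda$. Therefore $\dot\theta\to1$ and
$\theta/(T_s+t)\to1$. Since $\varrho_\Phi\sim4/(3\epsilon^2T^2)$ for large
$T$, we arrive at
\begin{equation}
  w\to-1+\epsilon\,,\qquad
  \frac{\varrho_\phi(t)}{\varrho_\Phi(T_s+t)}\to1\,.
\end{equation}
This is the familiar power-law attractor~\cite{CLW}. The relations
postulated in Ref.~\cite{Rebhan} hold in this limit.

\subsection{Reaction of the subuniverses on the multiverse}
\label{sec:reaction}

We use the theorem of Choquet-Bruhat and Geroch~\cite{CBG,CB}: data
satisfying the constraints have a unique maximal globally hyperbolic
development, and every development of an open part of the data embeds in
it. (Its combination with finite event horizons is also used in
Ref.~\cite{Ringstrom}.) Let $\chi_1$ and $\chi_2$ correspond to $R_1$ and
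$R_2$. The development of the data of Section~\ref{sec:birth} contains the
regions
\begin{equation}
  \chi>\chi_2+\int_{T_s}^T\frac{dT'}{A}
  \qquad\mbox{and}\qquad
  \chi<\chi_1-\int_0^t\frac{dt'}{a}
\end{equation}
of the multiverse and of the solution of Section~\ref{sec:relation},
respectively. By Eqs.~(\ref{eq:eta}) and (\ref{eq:res1}), both integrals
are less than $\eta$ at all times.

The multiverse is therefore never perturbed in $\chi>\chi_2+\eta$. If
$\chi_1>\eta_u:=\int_0^\infty dt/a$, comoving observers in
$\chi<\chi_1-\eta_u$ live forever, and everything they can see, back to
$t=0$, is exactly homogeneous and isotropic. The choice $\chi_1=2\eta$
always suffices. If inflation lasts long enough to dominate the integral
$\eta_u$, a core of a few inflationary Hubble radii is enough.

To accommodate many subuniverses, fix an inflaton value $\sigma_s$ with
$W(\sigma_s)>0$. Take $\chi_1=2\eta$, $\dot\sigma=0$ and
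$\sigma=\sigma_s\,\zeta(R/R_1)$, where $\zeta$ is a fixed smooth function,
equal to $1$ on $[0,1]$ and to $0$ beyond $2$. For $T_s\to\infty$,
Eqs.~(\ref{eq:kappa})--(\ref{eq:eta}) show that $R_1$ grows like
$\varrho_s^{-1/2}$. The density $\varrho_m$ stays bounded, so
$R_g=O(\varrho_s^{-3/2})$. Eq.~(\ref{eq:suff}) can then be met with
\begin{equation}
  R_2=O(\varrho_s^{-5/6})\,,\qquad
  \chi_2=O\big(A_s^{5\epsilon/2-1}\big)\to0\,.
\end{equation}
This is the reason for requiring $\epsilon<2/5$. Also $\eta\to0$.

Now choose disjoint closed comoving balls $B_1,B_2,\dots$ of arbitrarily
small total volume, and an inflaton value for each. Choose birth times
$T_n\to\infty$ so late that $\chi_2+\eta$ is smaller than the radius of
$B_n$. Each birth then occurs in an unperturbed region and alters the
solution only within its own ball. Only finitely many births precede any
given time, so the solutions can be joined. The resulting space-time
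satisfies the field equations everywhere except at the birth events. It
contains infinitely many subuniverses, and outside the balls it equals the
solution~(\ref{eq:multi}) for all times.

\subsection{Equation of state in our universe}
\label{sec:eos}

For any potential $V>0$, Eqs.~(\ref{eq:fr})--(\ref{eq:kg}) imply
\begin{equation}
  \label{eq:pair}
  \frac{d(a^3\dot\phi)}{dt}=\ell\,a^3V\,,\qquad
  \frac{d(a^3H)}{dt}
  =a^3\Big(V+\frac{\varrho_m-p_m}{2}-\frac2{a^2}\Big)\,.
\end{equation}
Let $\bar\ell$ be the mean of $\ell$ between $t_*$ and $t$, taken with the
positive weight $a^3V\,dt$. Eliminating $\int a^3V\,dt$ gives
\begin{equation}
  \label{eq:gen}
  \big[a^3\dot\phi\big]_{t_*}^t=\bar\ell\left\{\big[a^3H\big]_{t_*}^t
  -\int_{t_*}^t\Big(\frac{\varrho_m-p_m}{2}-\frac2{a^2}\Big)a^3\,dt'\right\}.
\end{equation}
For a flat space without matter and constant $\ell$, this is a known first
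integral~\cite{AFI}. What makes it useful here is that dust has constant
$\varrho_ma^3$, so that its contribution is simply proportional to the
elapsed time.

For our universe, take $t_*$ in the radiation era and divide
Eq.~(\ref{eq:gen}) by $a^3H$. The terms at $t_*$ are suppressed by powers
of $a(t_*)/a$, and curvature by $\kappa$. Radiation contributes
$-\Omega_r\,aH\int dt/a\approx-3\cdot10^{-4}$ to the braces at present.
From here on we therefore use the same idealization as
Refs.~\cite{SS,MK2}. Space is flat, the matter is dust with fraction
$\Omega_m=1-\Omega$, and $a\to0$ for $t\to0$ with $\varrho_\phi$ bounded,
as Eq.~(\ref{eq:res3}) requires. The statements below are exact within
this idealization.

For $t_*\to0$ the lower boundary terms vanish, leaving
$\dot\phi=\bar\ell\,(H-\varrho_mt/2)$. Equivalently,
\begin{equation}
  \label{eq:law}
  1+w=\frac{\bar\ell^{\,2}S^2}{3\,\Omega}\,,\qquad
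  S=1-\frac32\,\Omega_m\,Ht\,.
\end{equation}
No slow-roll condition is involved. We put
\begin{equation}
  y=\tfrac32Ht-1\,,\qquad S=\Omega-(1-\Omega)\,y\,.
\end{equation}
Since $\varrho_\phi$ does not increase, the Hubble rate at an earlier
scale factor $xa$ is at least $H\sqrt{(1-\Omega)x^{-3}+\Omega}$.
Integration of $dt=dx/(xH)$ gives $y\le y_\Lambda$, and hence
$S\ge S_\Lambda$, where
\begin{equation}
  \label{eq:yL}
  y_\Lambda=\frac{\artanh\sqrt\Omega}{\sqrt\Omega}-1
  =\sum_{n\ge1}\frac{\Omega^n}{2n+1}\,,\qquad
  S_\Lambda=\Omega-(1-\Omega)\,y_\Lambda
  =\sum_{n\ge1}\frac{2\,\Omega^n}{4n^2-1}>0\,.
\end{equation}
For every potential with $\ell\ge\ell_*>0$ it follows that
\begin{equation}
  \label{eq:low}
  1+w\ge\frac{\ell_*^2\,S_\Lambda^2}{3\,\Omega}\,.
\end{equation}
The right-hand side is the formula of Scherrer and Sen~\cite{SS}. Their
approximation is thus a rigorous lower bound, which makes the estimate of
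Ref.~\cite{AOSV} precise.

In the multiverse model, $\bar\ell^{\,2}$ differs from
$\lambda^2=3\epsilon$ by a relative amount of at most $\kappa$. We put
$\ell=\lambda$ and obtain
\begin{equation}
  \label{eq:main}
  1+w=\epsilon\,\frac{\big(1-\frac32\Omega_mHt\big)^2}{1-\Omega_m}\,.
\end{equation}
Inserting this in Eq.~(\ref{eq:u}) eliminates $\epsilon$:
\begin{equation}
  \label{eq:wa}
  \frac{dw}{d\ln a}=3\,(1-w^2)\Big(\frac\Omega S-1\Big)\,.
\end{equation}

The age need not be known in order to use these relations. In
Appendix~\ref{app:bounds} it is shown that $w$ increases monotonically,
and that for all $0<\Omega<1$
\begin{equation}
  \label{eq:encl}
  S_\Lambda\le S\le\Omega-\frac{(1-\Omega)\,y_\Lambda}{1+\nu\,y_\Lambda}\,,
  \qquad
  \nu=\frac{1+w}{\Omega\,|w|}\le\frac{\epsilon}{1-\epsilon\Omega}\,.
\end{equation}
With the first expression for $\nu$, this encloses $\epsilon$ for measured
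$w$ and $\Omega$. With the second in its place, it encloses $w$ for given
$\epsilon$. The appendix also constructs, by repeated quadrature,
functions $u_n^\pm(\Omega)$ such that
\begin{equation}
  \label{eq:iter}
  u_n^-\le1+w\le u_n^+\,,\qquad u_n^+-u_n^-\le\epsilon\,q^n\,,\qquad
  q=\Big(\frac{\pi^2}8-1\Big)\frac{\epsilon}{(1-\epsilon)^2}<0.26\,.
\end{equation}
The function $u_1^-$ is the result of Ref.~\cite{SS}, and $u_2^-$ contains
the order $\lambda^4$ of Ref.~\cite{MK2}. Each further step gains another
order, with an error bound valid for all $\Omega$.

\section{Discussion of flatness, initial conditions and observational
  tests}

For the births constructed here, Eq.~(\ref{eq:res1}) confirms the argument
of Ref.~\cite{Rebhan} that our universe is flat because it shares the
space of the multiverse. Its curvature parameter is of order $\kappa$ or
smaller at all times. This relies on the spatial metric being kept at
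birth; other fluctuations could change it.

The predictions for $w$, on the other hand, hardly depend on the details
of the birth. The initial field velocity enters Eq.~(\ref{eq:gen}) only
through a term diluted like $a^{-3}$. The size of the DE density is set by
the birth time, Eq.~(\ref{eq:res3}), and is not explained any further.

For the present values (index $0$) we take $\Omega_0=0.683$ as in
Ref.~\cite{Rebhan}, so that $y_\Lambda=0.42394$ and $S_\Lambda=0.54861$.
Let $w_a$ be the present value of $-dw/d\ln a$. For all $0<\epsilon<2/5$,
Eqs.~(\ref{eq:main})--(\ref{eq:encl}) give
\begin{equation}
  \label{eq:num}
  0.440<\frac{1+w_0}{\epsilon}<0.483\,,\qquad
  0.569<\frac{-w_a}{1-w_0^2}<0.735\,.
\end{equation}
These replace the predictions $1+w_0=\epsilon$ and $w_a=0$ of
Ref.~\cite{Rebhan}. Table~\ref{tab:1} lists individual cases. The second
relation contains no free parameter and can falsify the model. Note that
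$w_a$ is here a derivative, not the parameter of a linear fit over a range
of redshifts. The acceleration is
\begin{equation}
  \frac{\ddot a}{aH^2}=\frac{3\Omega-1}{2}-\frac{S^2}{2}\,(2-\gamma)\,.
\end{equation}
At present the coefficient of $2-\gamma$ lies between $0.150$ and $0.165$,
compared with $0.282$ in Ref.~\cite{Rebhan}.

\begin{table}
\caption{\label{tab:1} Bounds from Eqs.~(\ref{eq:main})--(\ref{eq:encl})
  for $\Omega_0=0.683$, rounded outwards. The upper bound on
  $-w_a/(1-w_0^2)$ is $0.735$ in all cases.}
\begin{tabular}{l|cccccc}\toprule
  $\gamma$ & $1.0$ & $1.5$ & $1.8$ & $1.9$ & $1.95$ & $1.99$\\\colrule
  $\epsilon$ & $1/3$ & $1/6$ & $1/15$ & $1/30$ & $1/60$ & $1/300$\\
  $1+w_0$, lower & $0.1468$ & $0.0734$ & $0.02937$ & $0.01468$ &
    $0.007344$ & $0.001468$\\
  $1+w_0$, upper & $0.1583$ & $0.0762$ & $0.02980$ & $0.01480$ &
    $0.007371$ & $0.001470$\\
  $-w_a/(1-w_0^2)$, lower & $0.598$ & $0.668$ & $0.708$ & $0.721$ &
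    $0.728$ & $0.733$\\\botrule
\end{tabular}
\end{table}

Two published values provide checks. For $\lambda=1$ and $\Omega_0=0.7$,
Ref.~\cite{MK2} quotes $w_0=-0.843322$. From these $w_0$ and $\Omega_0$,
Eq.~(\ref{eq:encl}) returns $0.988<\lambda<1.014$. Furthermore,
acceleration requires $1+w<1-1/(3\Omega)$, so Eq.~(\ref{eq:low}) gives
$\ell_*<\sqrt{3\Omega-1}/S_\Lambda$ for arbitrary potentials. For
$\Omega_0=0.685$ this means $\ell_*<1.87$. For the exponential potential,
the approximate analytical bound of Ref.~\cite{MK1} is $1.94$, and the
numerical threshold is $1.7683$~\cite{APTWZ}.

Within the model, the parameters of the multiverse can be measured from
inside. Eq.~(\ref{eq:main}) gives $\epsilon$. Eq.~(\ref{eq:res2}) with
$\varrho_\Phi\simeq4/(3\epsilon^2T^2)$ gives
\begin{equation}
  \theta_0\simeq\frac{2}{3\epsilon H_0}
  \sqrt{\frac{2-\epsilon}{(1-w_0)\,\Omega_0}}\,,\qquad
  \theta_0-t_0<T_s<\theta_0\,.
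\end{equation}
A fit of exponential quintessence to DESI DR2 and other data gave
$\lambda=0.698^{+0.173}_{-0.202}$~\cite{AAN}. The central value
corresponds to $\epsilon\approx0.16$, $\gamma\approx1.5$ and
$\theta_0\approx5/H_0$, inside the range treated here. Such a fit cannot
prove that a multiverse exists, because the core is indistinguishable from
an ordinary quintessence universe. An established value $w<-1$ would
exclude the model.

\section{Conclusions}

The proposal that our DE is the field which expands a surrounding
multiverse can be realized with the full gravitational back-reaction, and
for infinitely many subuniverses. The field is inherited at birth and
subsequently lags behind that of the multiverse. As a result the present
deviation of $w$ from $-1$ is less than half of what was predicted in
Ref.~\cite{Rebhan}, and it grows with time. The parameter $\epsilon$ also
acquires a second meaning: it measures the energy which the multiverse can
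spend on a local birth. The identity~(\ref{eq:law}) and the bounds derived
from it apply to thawing quintessence irrespective of any multiverse.

Three questions remain open. The probability of a birth has not been
calculated. The bound~(\ref{eq:nec}) has been proved only in spherical
symmetry. Finally, the long-time evolution of the shell between core and
exterior has not been determined. Black holes may form there, as they do
around false vacuum bubbles~\cite{BGG}. By Section~\ref{sec:reaction},
this cannot affect the regions for which our results are stated.

\appendix

\section{Smallest region which can contain a birth}
\label{app:size}

Consider smooth spherically symmetric data on a ball with a regular
center, which join the multiverse at $\chi_2<\pi/2$, with
$\xi:=\varrho_sR_2^2<1$. Let $l$ be the proper radial distance,
$\Gamma=dR/dl$, and let $U$ and $\Pi$ be the normal derivatives of $R$ and
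$\Phi$. Put $f=\Gamma^2-U^2$. The quantity $\mu=R\,(1-f)$ is $2G$ times
the Misner--Sharp mass, and the constraints imply~\cite{MS}
\begin{equation}
  \label{eq:ms}
  \frac{d\mu}{dl}=R^2\,(\varrho\,\Gamma-j\,U)\,,
\end{equation}
where $j$ is the normal--radial component of the energy-momentum tensor.
For a homogeneous and isotropic region $f=1-\varrho R^2/3$. For the data
of Section~\ref{sec:birth}, $\mu$ is the function in Eq.~(\ref{eq:k}).

At $R_2$ we have $f>0$ and $\Gamma>0$, while by assumption $f\le0$
somewhere in the core. Moving inwards we therefore meet a first zero of
$f$. Its radius $R_h$ is positive, because $f=1$ at the center. Outside
this sphere $\Gamma>|U|$, so $R$ can serve as coordinate. A prime now
denotes $d/dR$, and $v=U/\Gamma$.

The matter contributes a nonnegative amount to $\varrho-vj$, by the
dominant energy condition. The field contributes
\begin{displaymath}
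  V+\tfrac12(\Pi^2+\Gamma^2\Phi'^2)-v\,\Pi\,\Gamma\Phi'
  =V+\tfrac12(\Pi-v\Gamma\Phi')^2+\tfrac12f\,\Phi'^2\,.
\end{displaymath}
Hence $\mu'\ge R^2(V+f\Phi'^2/2)$. With the integrating factor customary
for self-gravitating scalar fields (see e.g.\ Ref.~\cite{HHM}), this
becomes
\begin{equation}
  \label{eq:if}
  \big(Rf\,e^{-I}\big)'\le e^{-I}\,(1-R^2V)\,,\qquad
  I(R)=\frac12\int_R^{R_2}r\,\Phi'^2\,dr\,.
\end{equation}

Let $L=\ln(R_2/R)$. The Cauchy--Schwarz inequality gives
$|\Phi-\Phi_s|\le\sqrt{2IL}$. Since $|\ell|\le\lambda$, we have
$V\ge V_s\,(1-\lambda\sqrt{2IL})$. Put $B=1-V_sR^2\ge1-\xi$ and
$C=\lambda V_sR^2\sqrt{2L}$. Using $C\sqrt I\le BI+C^2/(4B)$ and
$(1+I)\,e^{-I}\le1$, we get
\begin{displaymath}
  e^{-I}(1-R^2V)\le e^{-I}\big(B+C\sqrt I\big)\le B+\frac{C^2}{4B}
  \le1-V_sR^2+\frac{3\epsilon\varrho_s^2\,R^4L}{2\,(1-\xi)}\,.
\end{displaymath}

We integrate Eq.~(\ref{eq:if}) from $R_h$ to $R_2$. The quantity
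$Rfe^{-I}$ tends to zero at the lower end and equals
$R_2-\varrho_sR_2^3/3$ at the upper end. With
$\int_0^{R_2}R^4L\,dR=R_2^5/25$ and $\varrho_s-V_s=\epsilon\varrho_s/2$ it
follows that
\begin{equation}
  R_h\Big(1-\frac{V_sR_h^2}{3}\Big)\le
  \frac{\epsilon\varrho_sR_2^3}{6}\Big(1+\frac{9\,\xi}{25\,(1-\xi)}\Big)
  =\frac{\epsilon\varrho_sR_2^3}{6}\;\frac{1-16\,\xi/25}{1-\xi}\,.
\end{equation}
The bracket on the left is at least $1-\xi/3\ge1-16\,\xi/25$. This proves
Eq.~(\ref{eq:nec}). The argument also applies to a constant potential with
$\epsilon=\lambda=0$.

\section{Two-sided bounds on the equation of state}
\label{app:bounds}

We consider the flat dust model with $\ell=\lambda$. By
Eq.~(\ref{eq:pair}), $0<\dot\phi\le\lambda t\sup V$. For $t\to0$ we
therefore have $u\to0$, $\Omega\to0$ and $y\to0$. Eq.~(\ref{eq:u}) with
$\Omega<1$ then shows that $u<\epsilon$ at all times. From
Eq.~(\ref{eq:fr}),
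\begin{displaymath}
  \frac{d\Omega}{d\ln a}=3z\,(1-\Omega)\,,\qquad
  \frac{dy}{d\ln a}=\frac32\,\big[z\,(1+y)-y\big]\,,\qquad
  z=(1-u)\,\Omega\,.
\end{displaymath}
Thus $\Omega$ increases from $0$ to $1$ and can be used as variable. For
given $u(\Omega)$ the equation for $y$ is linear:
\begin{equation}
  \label{eq:lin}
  \mathcal L_u\,y:=2\,(1-\Omega)\,\frac{dy}{d\Omega}+P_u\,y=1\,,\qquad
  P_u=\frac1{(1-u)\,\Omega}-1>0\,,\qquad y(0)=0\,.
\end{equation}

If $g(0)=0$ and $\mathcal L_ug\ge0$ on $(0,\Omega]$, then $g\ge0$ there.
Otherwise $g$ would be negative, and hence increasing, on an interval at
whose left end it vanishes. By this comparison principle,
Eq.~(\ref{eq:lin}) has for every continuous $u$ with $0\le u\le\epsilon$
the unique solution
\begin{equation}
  \label{eq:quad}
  y[u](\Omega)=\int_0^\Omega\frac{ds}{2\,(1-s)}\,
  \exp\Big(-\int_s^\Omega\frac{P_u(x)\,dx}{2\,(1-x)}\Big)\,.
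\end{equation}
It is positive and decreases when $u$ is increased. Substitution of the
series~(\ref{eq:yL}) shows that $y[0]=y_\Lambda$.

For two functions $u$ and $v$ we have
$\mathcal L_v(y[u]-y[v])=(P_v-P_u)\,y[u]$ and $\mathcal L_v\,y[v]=1$. The
comparison principle gives
\begin{equation}
  \label{eq:diff}
  \big|y[u]-y[v]\big|(\Omega)\le y[v](\Omega)\,
  \sup_{0<x\le\Omega}\frac{y[u]\;|u-v|}{x\,(1-u)(1-v)}\,,
\end{equation}
the functions under the supremum being evaluated at $x$.

For the true solution, $y>0$ implies $S<\Omega$. Hence $u<\epsilon\Omega$
by Eq.~(\ref{eq:main}), and $u$ increases by Eq.~(\ref{eq:wa}). We apply
Eq.~(\ref{eq:diff}) to the zero function and the true solution. Since
$y_\Lambda/\Omega$ also increases, the supremum is taken at $x=\Omega$,
and
\begin{displaymath}
  0\le y_\Lambda-y\le\frac{y\,y_\Lambda\,u}{\Omega\,(1-u)}\,.
\end{displaymath}
This is equivalent to Eq.~(\ref{eq:encl}).

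By Eq.~(\ref{eq:main}), the true solution is a fixed point of the map
\begin{equation}
  \mathcal Tu=\frac\epsilon\Omega\,\big(\Omega-(1-\Omega)\,y[u]\big)^2\,.
\end{equation}
The bracket lies between $S_\Lambda>0$ and $\Omega$. Therefore
$\mathcal T$ maps the continuous functions with $0\le u\le\epsilon\Omega$
into themselves and preserves their order. With Eq.~(\ref{eq:diff}) and
$y[u],\,y[v]\le y_\Lambda$ we obtain
\begin{displaymath}
  |\mathcal Tu-\mathcal Tv|\le2\epsilon\,(1-\Omega)\,\big|y[u]-y[v]\big|
  \le\frac{2\epsilon}{(1-\epsilon)^2}\,
  \frac{(1-\Omega)\,y_\Lambda^2}{\Omega}\,\sup|u-v|\,.
\end{displaymath}
The Cauchy--Schwarz inequality, applied to the series~(\ref{eq:yL}), gives
\begin{displaymath}
  y_\Lambda^2\le\Big(\frac{\pi^2}8-1\Big)\frac{\Omega^2}{1-\Omega^2}\,,
  \qquad\mbox{hence}\qquad
  \frac{2\,(1-\Omega)\,y_\Lambda^2}{\Omega}\le\frac{\pi^2}8-1\,.
\end{displaymath}
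So $\mathcal T$ contracts the supremum norm by the factor $q$ of
Eq.~(\ref{eq:iter}). Starting from $u_0^-=0$ and $u_0^+=\epsilon\Omega$,
the iterates $u_{n+1}^\pm=\mathcal Tu_n^\pm$ enclose the true solution,
and their distance is at most $\epsilon q^n$. This proves
Eq.~(\ref{eq:iter}).

\begin{thebibliography}{99}
\bibitem{SN} A.~G. Riess et al., Astron. J. \textbf{116}, 1009 (1998);
  S.~Perlmutter et al., Astrophys. J. \textbf{517}, 565 (1999).
\bibitem{DESI} M.~Abdul Karim et al. (DESI), Phys. Rev. D \textbf{112},
  083515 (2025).
\bibitem{GV} J.~Garriga and A.~Vilenkin, Phys. Rev. D \textbf{61}, 083502
  (2000).
\bibitem{Rebhan} E.~Rebhan, Int. J. Mod. Phys. A \textbf{32}, 1750149
  (2017), arXiv:1709.08498.
\bibitem{Rebhan2} E.~Rebhan, arXiv:1809.01482.
\bibitem{ES} A.~Einstein and E.~G. Straus, Rev. Mod. Phys. \textbf{17},
  120 (1945).
\bibitem{Lee} S.~Lee, arXiv:2608.12433.
\bibitem{BGG} S.~K. Blau, E.~I. Guendelman and A.~H. Guth, Phys. Rev. D
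  \textbf{35}, 1747 (1987).
\bibitem{Linde} A.~Linde, arXiv:hep-th/9110037.
\bibitem{SS} R.~J. Scherrer and A.~A. Sen, Phys. Rev. D \textbf{77},
  083515 (2008).
\bibitem{AOSV} P.~Agrawal, G.~Obied, P.~J. Steinhardt and C.~Vafa,
  Phys. Lett. B \textbf{784}, 271 (2018), arXiv:1806.09718.
\bibitem{CDS} S.~Chakraborty, P.~K.~S. Dunsby and R.~J. Scherrer,
  arXiv:2606.21127.
\bibitem{MK1} N.~Maki and K.~Kohri, arXiv:2605.05122.
\bibitem{MK2} N.~Maki and K.~Kohri, arXiv:2608.13488.
\bibitem{CLW} E.~J. Copeland, A.~R. Liddle and D.~Wands, Phys. Rev. D
  \textbf{57}, 4686 (1998).
\bibitem{CB} Y.~Choquet-Bruhat, \textit{General Relativity and the
  Einstein Equations} (Oxford University Press, 2009); H.~Ringstr\"om,
  \textit{The Cauchy Problem in General Relativity} (EMS, 2009).
\bibitem{FG} E.~Farhi and A.~H. Guth, Phys. Lett. B \textbf{183}, 149
  (1987).
\bibitem{VT} T.~Vachaspati and M.~Trodden, Phys. Rev. D \textbf{61},
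  023502 (1999).
\bibitem{CBG} Y.~Choquet-Bruhat and R.~Geroch, Commun. Math. Phys.
  \textbf{14}, 329 (1969).
\bibitem{Ringstrom} H.~Ringstr\"om, Commun. Math. Phys. \textbf{290}, 155
  (2009).
\bibitem{AFI} J.~M. Aguirregabiria, A.~Feinstein and J.~Ib\'a\~nez,
  Phys. Rev. D \textbf{48}, 4662 (1993); L.~P. Chimento, Class. Quantum
  Grav. \textbf{15}, 965 (1998).
\bibitem{APTWZ} D.~Andriot, S.~Parameswaran, D.~Tsimpis, T.~Wrase and
  I.~Zavala, JHEP \textbf{08}, 117 (2024), arXiv:2405.09323.
\bibitem{AAN} Y.~Akrami, G.~Alestas and S.~Nesseris, arXiv:2504.04226.
\bibitem{MS} C.~W. Misner and D.~H. Sharp, Phys. Rev. \textbf{136}, B571
  (1964); S.~A. Hayward, Phys. Rev. D \textbf{53}, 1938 (1996).
\bibitem{HHM} T.~Hertog, G.~T. Horowitz and K.~Maeda, Phys. Rev. D
  \textbf{69}, 105001 (2004).
\end{thebibliography}

\end{document}
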